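\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{\bigskip\centerline{---}\bigskip}

\begin{document}

\centerline{\bf OPTIMAL CONCENTRATION}
\centerline{\bf FOR SINGULAR MEASURED SPACES}
\medskip
\centerline{\small Claude. Autonomous unpublished manuscript}
\medskip
\centerline{---}

\begin{abstract}
Pichot proved that an ergodic singular space of finite type is strongly ergodic exactly when its quasi-periodic graphs of bounded degree are concentrated. We determine how concentrated these graphs can be. For every $d\ge3$, an ergodic singular space, with no finiteness hypothesis, is strongly ergodic if and only if it carries a graph of degree at most $d$ with concentration function $(d-1)^{-r+o(r)}$. No faster exponential decay is possible.

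We also find the optimal bound on the distance between sets of measures $a$ and $b$. It is asymptotic either to $\log_{d-1}(1/\min(a,b))$ or to $\log_{d-1}(1/ab)$, according to an explicit criterion. The first case goes beyond the eigenvalue bound for Ramanujan graphs, and includes all strongly ergodic spaces of type $\III$. We do not know whether the second case occurs.
\end{abstract}

\tableofcontents

\section{Introduction}

The orbit space of an ergodic action has no interesting measurable subsets. Following Connes \cite{Co}, one studies such a \emph{singular space} through its desingularizations, the measured equivalence relations of which it is the quotient. Strong ergodicity \cite{Sc,CW}, the absence of nontrivial asymptotically invariant sets, is a property of the singular space. Jones and Schmidt \cite{JS} showed that it amounts to having no nontrivial amenable quotient.

Gromov \cite{Gr} proposed to study concentration of measure for metrics that are finite only along the orbits. Pichot \cite{Pi} identified this kind of concentration with strong ergodicity, and suggested that it be studied quantitatively. Our subject is the best concentration available in a given degree.

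\sep

Let $Q$ be an ergodic singular space. A \emph{$Q$-periodic graph} is given by a graphing of a discrete desingularization of $Q$ and a probability measure $\mu$ in the measure class of the latter, the \emph{covolume}. As in \cite{Pi}, the covolume need not be invariant. Write $N_r(A)$ for the $r$-neighbourhood of a Borel set $A$, and $\dist(A,B)$ for the least $r$ such that $N_r(A)\cap B$ is not null.

\begin{dfn}
For $0<a,b\le1/2$ and an integer $r\ge0$, put
\begin{align*}
c(a,b)&=\sup\{\dist(A,B):\mu(A)\ge a,\ \mu(B)\ge b\},\\
\alpha(r)&=\sup\{1-\mu(N_r(A)):\mu(A)\ge1/2\}.
\end{align*}
The graph is \emph{concentrated} if $c$ is everywhere finite.
\end{dfn}

Pichot's theorem states that, when $Q$ is of finite type, its graphs of bounded degree are concentrated if and only if $Q$ is strongly ergodic. It gives no bound on $c$. In the other direction, counting points in balls (Lemma \ref{count}) shows that in degree at most $d$
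\begin{equation}\label{moore}
c(a,b)\ge\log_{d-1}\frac1{6\min(a,b)},\qquad \alpha(r)\ge\frac16(d-1)^{-r}.
\end{equation}

The known upper bounds come from spectral gaps. Houdayer, Marrakchi and Verraedt \cite{HMV} characterize strong ergodicity by a Poincar\'e inequality for finitely many elements of the full group; see also \cite{Ma}. By the argument of Gromov and Milman \cite{GM} this gives exponential concentration, with no control on the degree or the rate. For an invariant measure, the operator amplification of Jeronimo, Mittal, Roy and Wigderson \cite{JMRW} then yields graphs of degree $D$ and normalized second eigenvalue $D^{-1/2+o(1)}$. These approach the exponent of $\alpha$ in \eqref{moore} only as $D\to\infty$.

We attain that exponent in every degree. In estimates for $c(a,b)$, the term $o(1)$ refers to $\min(a,b)\to0$.

\begin{thm}\label{A}
Let $Q$ be an ergodic singular space and let $d\ge3$. The following are equivalent.
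\begin{itemize}
\item[i.] $Q$ is strongly ergodic.
\item[ii.] Some $Q$-periodic graph of degree at most $d$ is concentrated.
\item[iii.] Some $Q$-periodic graph of degree at most $d$ satisfies
\[
c(a,b)\le(1+o(1))\log_{d-1}\frac1{ab},
\qquad \alpha(r)=(d-1)^{-r+o(r)}.
\]
\end{itemize}
If these hold and $Q$ is of type $\II$ and of finite type, then for every $\eps>0$ there is a $Q$-periodic graph of degree at most $d$, with \emph{invariant} covolume, such that $c(a,b)\le(1+\eps)\log_{d-1}(1/ab)+O(1)$.
\end{thm}

\sep

When $a=b$, the upper bound of Theorem \ref{A} is twice the lower bound \eqref{moore}. Eigenvalue estimates do not close this gap: even for a Ramanujan graph they give $\log_{d-1}(1/ab)$. Which bound is the right one depends on the following property.

\begin{dfn}
A singular space of type $\II$ is \emph{uniformly strongly ergodic} if there are $m$ and $\kappa$ with the following property. In a desingularization $R$ of type $\II_1$, there are sets $E$ of arbitrarily small positive measure and $\theta_1,\dots,\theta_m\in[R_{|E}]$ such that
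\[
\|f\|_2^2\le\kappa\sum_{i=1}^m\|f\circ\theta_i-f\|_2^2
\]
for all $f\in L^2(E)$ of mean zero.
\end{dfn}

Examples are the strongly ergodic spaces with nontrivial fundamental group, and the orbit spaces of Bernoulli shifts of groups containing $F_2$ (see \S\ref{se}).

\begin{thm}\label{B}
Let $Q$ be a strongly ergodic singular space and let $d\ge3$.
\begin{itemize}
\item[i.] If $Q$ is of type $\III$ or is uniformly strongly ergodic, then some $Q$-periodic graph of degree at most $d$ satisfies
\[
c(a,b)=(1+o(1))\log_{d-1}\frac1{\min(a,b)}.
\]
In type $\III$ the desingularization and the covolume may be prescribed.
\item[ii.] Otherwise, every $Q$-periodic graph of degree at most $d$ satisfies
\[
c(a,b)\ge(1-o(1))\log_{d-1}\frac1{ab}.
\]
\end{itemize}
\end{thm}

Thus every strongly ergodic space has, in each degree, a graph whose function $c$ is asymptotically the smallest possible, for all $(a,b)$ at once. One question is left open. We have no example of case ii, and we cannot prove that every strongly ergodic space of type $\II$ is uniformly strongly ergodic.

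\sep

Several ideas are borrowed from finite graph theory. The distinction between heavy and light fibres in Proposition \ref{comp} follows the zig-zag constructions of \cite{RVW,CRVW}. Passing the eigenvalue bound by such compression maps goes back to Wigderson and Zuckerman \cite{WZ}. Lemma \ref{weight} is related to the reweighting of vertex expanders in \cite{OZ,KLT}. The maximality argument at the end of \S\ref{iso} is of the kind used in \cite{Pi,Ma}.

\section{Measured equivalence relations}

Let $(X,\mu)$ be a standard probability space without atoms. Let $R$ be an ergodic Borel equivalence relation on $X$, with countable classes, for which saturations of null sets are null. Statements are understood modulo null sets. All choices and enumerations inside classes are made in a Borel way, using the Lusin--Novikov theorem.

For $\theta$ in the full group $[R]$ we write $\theta'=d(\mu\circ\theta)/d\mu$. The relation is \emph{strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ whenever $\mu(\theta A_n\triangle A_n)\to0$ for all $\theta\in[R]$. This is invariant under stable isomorphism \cite{Pi}.

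A \emph{graph} in $R$ is a symmetric Borel subset of $R$. It is a \emph{graphing} if its connected components are the classes. The relation $R$ is covered by countably many involutions in $[R]$ \cite{FM}. A graph of degree at most $D$ is a union of $2D-1$ Borel matchings \cite{KST}, which we view as involutions.

\begin{lem}\label{count}
A graph in $R$ of degree at most $d\ge3$ satisfies \eqref{moore}. If it is concentrated, then $R$ is strongly ergodic.
\end{lem}

\begin{proof}
Let $\delta$ be the Radon--Nikodym cocycle, normalized so that
\[
\int\sum_yF(x,y)\delta(x,y)\,d\mu(x)=\int\sum_xF(x,y)\,d\mu(y)
\]
for $F\ge0$ on $R$. Put $w(x)=\sum_{\dist(x,y)\le r}\delta(x,y)$. Then $\mu(N_r(A))\le\int_Aw$. A ball of radius $r$ has at most $3(d-1)^r$ points, so $\int w\le3(d-1)^r$. Taking for $A$ a set of measure $a$ on which $w$ is smallest, we get $\mu(N_r(A))\le3a(d-1)^r$. If $6a(d-1)^r\le1$, the complement of $N_r(A)$ has measure at least $1/2$ and lies at distance more than $r$ from $A$. Since $c$ is symmetric, both bounds follow.

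If $(A_n)$ is asymptotically invariant, then $\mu(N_r(A_n)\setminus A_n)\to0$ for each $r$. If also $\mu(A_n)$ stays away from $0$ and $1$, the pairs $A_n$ and $X\setminus N_r(A_n)$ show that $c$ is not finite.
\end{proof}

\section{Singular spaces}

Put $Q=X/R$. We call discrete desingularizations of $Q$ \emph{models}. Thus a model is a standard Borel space $Y$ with a countable-to-one Borel map to $X$ whose image is not null. It carries the pulled-back relation, and a subset is null if its image is. A \emph{probability model} also carries a probability measure with these null sets. A partial Borel map between models is \emph{inner} if it induces the identity on $Q$. Images and preimages of null sets under inner maps are null. The space $Q$ is \emph{of finite type} if every model has a graphing of bounded degree.

In type $\II$, we fix an invariant $\sigma$-finite measure on $X$ and lift it to every model by counting points in fibres. We call the result the \emph{mass} and denote it by $|A|$. Inner injections preserve mass. If $|Y|\le|Z|<\infty$, exhaustion gives an inner injection $Y\to Z$. Unless stated otherwise, a model of finite mass carries its normalized mass as probability measure.

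In type $\III$ all probability models are comparable. This is a standard consequence of the classification by ratio sets.

\begin{lem}\label{flex}
Let $Q$ be strongly ergodic of type $\III$. There is $C_0$ such that any two probability models $(Y,\nu)$, $(Z,\zeta)$ admit an inner bijection $\psi:Y\to Z$ with $C_0^{-1}\nu(A)\le\zeta(\psi A)\le C_0\nu(A)$ for all $A$.
\end{lem}

\begin{proof}
A strongly ergodic relation is not of type $\III_0$ (see \cite[\S1]{HMV}). So its ratio set, which is the same for all models \cite{FM}, contains $t^{\mathbb Z}$ for some $t>1$. Hence, for each $n\in\mathbb Z$, every non-null set contains the non-null domain and range of an inner injection with derivative in $[t^n/2,2t^n]$.

Let $A\subset Y$ and $B\subset Z$ be non-null. By ergodicity some non-null part of $A$ injects into $B$ by an inner map with derivative in an interval $[u,2u]$. Correct it inside its range as above, choosing $n$ with $1/t<4ut^n\le1$. The new derivative lies in $[C_0^{-1},1]$, where $C_0=8t$.

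By exhaustion there is an inner partial injection with derivative in $[C_0^{-1},1]$ whose domain or range is conull. It does not increase measure, so its domain is conull in either case. The same holds from $Z$ to $Y$. The Cantor--Bernstein construction applied to these two injections gives $\psi$.
\end{proof}

\section{Quasi-periodic graphs}

We fix $d\ge3$ from now on. This section shows how to realize prescribed connections by short paths in degree at most $d$.

Let $\ell(M)$ be the least integer such that some finite connected graph of degree at most $d$ has $M$ marked leaves at mutual distances at most $\ell(M)$. Such a graph is called a \emph{hub}.

\begin{lem}\label{hub}
$\ell(M)\le(1+o(1))\log_{d-1}M$ as $M\to\infty$.
\end{lem}

\begin{proof}
Let $t=\lceil\sqrt{\log M}\rceil$, and let $n$ be the least even integer with $n\ge Md^{t+3}$. By Bollob\'as and Fernandez de la Vega \cite{BV}, there is a $d$-regular graph on $n$ vertices of diameter $\Delta=(1+o(1))\log_{d-1}n$.

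At most $2d^{t+1}$ edges lie at distance less than $t$ from a given edge. So we can choose greedily $M$ edges at mutual distances at least $t$. Subdivide each of them and attach a leaf to the new vertex. A geodesic of the original graph uses at most $\Delta/t+1$ chosen edges. The leaves are therefore at mutual distances at most $\Delta+\Delta/t+5$.
\end{proof}

\begin{dfn}
A \emph{network} over a model $Y$ is a model $W\supset Y$ with a graph of degree at most $d$, such that
\begin{itemize}
\item the points of $Y$ have degree at most $1$;
\item some inner retraction $W\to Y$ has fibres of bounded size and moves points by a bounded distance.
\end{itemize}
\end{dfn}

\begin{lem}\label{wire}
Let $(H_z)$ be a Borel family of subsets of a model $Y$, each contained in a class and of size at most $M$. Suppose that every point lies in $H_z$ for at most $s$ indices $z$. Then there is a network over $Y$ in which each $H_z$ has diameter at most $\ell(M)+2\lceil\log_2s\rceil+2$.
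\end{lem}

\begin{proof}
Attach to each $y\in Y$, by one edge, the root of a binary tree of depth $\lceil\log_2s\rceil$. Assign distinct leaves of this tree to the indices $z$ with $y\in H_z$. For each nonempty $H_z$ take a copy of a fixed hub, and identify the leaves assigned to $z$ with distinct marked leaves of the hub. Retract each tree to its point $y$, and the rest of each hub to the first point of $H_z$ in a Borel order.
\end{proof}

\begin{lem}\label{glue}
Let $W_1,W_2,\dots$ be networks over a probability model $(X,\mu)$. There is a $Q$-periodic graph of degree at most $d$, with vertex set $V\supset X$ and covolume $\omega$, having the following properties.
\begin{itemize}
\item[i.] $\dist_V(x,y)\le\dist_{W_k}(x,y)+4k$ for all $x,y\in X$ and all $k$.
\item[ii.] For every $\eps>0$ there is $C_\eps$ such that, if $\omega(A)\ge a$, then $\mu(X\cap N_r(A))\ge a/4$ for some $r\le\eps\log(1/a)+C_\eps$.
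\end{itemize}
\end{lem}

\begin{proof}
On $X\times\mathbb N$ join $(x,n)$ to $(x,n+1)$, and identify $X$ with $X\times\{0\}$. Glue the copy of $X$ in $W_k$ to $X\times\{2k\}$. Let $\iota_1,\iota_2,\dots$ be involutions covering the relation on $X$, and join $(x,2k-1)$ to $(\iota_kx,2k-1)$. This gives a graphing of a model $V$, of degree at most $d$, which satisfies i.

Choose an inner retraction $\rho:V\to X$. Partition $V$ into Borel sets $V_0=X,V_1,\dots$ on which $\rho$ is injective and $\dist(v,\rho v)\le r_j$, where $1\le r_0\le r_1\le\cdots$. For $j\ge1$ choose $c_j>0$ so that $\sum_{i\ge j}c_i\le\exp(-jr_j)$. Put
\[
\omega(A)=\sum_{j\ge0}c_j\,\mu(\rho(A\cap V_j)),
\]
where $c_0\in(0,1]$ makes $\omega$ a probability measure. Then $1\le\sum_jc_j\le2$.

Let $\omega(A)\ge a$, and let $J$ be the largest index with $\sum_{i\ge J}c_i\ge a/2$. The part of $A$ in $V_0\cup\dots\cup V_J$ has covolume at least $a/2$. Its image under $\rho$ therefore has measure at least $a/4$, and it lies in $N_{r_J}(A)$. Finally, $r_J\le\eps\log(2/a)$ if $J\ge1/\eps$, and $r_J\le r_{\lceil1/\eps\rceil}$ otherwise.
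\end{proof}

\section{Strong ergodicity}\label{se}

\begin{dfn}
An \emph{expanding family} with parameters $(m,\kappa,\Lambda)$ on a probability model $(X,\mu)$ consists of $\theta_1,\dots,\theta_m$ in the full group such that $\Lambda^{-1}\le\theta_i'\le\Lambda$ and
\[
\Big\|f-\int f\,d\mu\Big\|_2^2\le\kappa\sum_i\|f\circ\theta_i-f\|_2^2\qquad(f\in L^2(X,\mu)).
\]
\end{dfn}

\begin{thm}[{\cite[Theorem A]{HMV}}]\label{hmv}
Suppose that the relation on $(X,\mu)$ is ergodic, and either preserves $\mu$ or is of type $\III$. Then it is strongly ergodic if and only if it has an expanding family.
\end{thm}

We associate a Markov chain with an expanding family. Let $\Theta$ be a list of letters consisting of the $\theta_i^{\pm1}$ and of copies of the identity, where $\#\Theta$ is the least power of $2$ that is at least $4m$. At $x$, give the letter $\theta=\theta_i^{\pm1}$ the probability $\min(1,\theta'(x))/\#\Theta$. The identity letters share the remainder equally.

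Every letter has probability at least $1/(\Lambda\#\Theta)$. If $\mu$ is invariant, all letters have the same probability. The chain is reversible for $\mu$ and stays put with probability at least $1/2$. Its operator $P$ is thus self-adjoint and positive. By the Poincar\'e inequality, its norm on functions of mean zero is at most some $\lambda<1$ depending only on the parameters. Hence
\begin{equation}\label{mix}
|\langle1_A,P^n1_B\rangle-\mu(A)\mu(B)|\le\lambda^n\sqrt{\mu(A)\mu(B)}.
\end{equation}
In particular, if $\mu(A),\mu(B)>\lambda^n$, some word $w\in\Theta^n$ satisfies $\mu(wA\cap B)>0$.

We next use this chain to compress small sets with almost no loss. Write $[n]=\{1,\dots,n\}$.

\begin{lem}\label{random}
Let $M=2^k$ and $n\ge1$. There are maps $f_1,\dots,f_{k+8}:[nM]\to[n]$, each exactly $M$-to-one, such that $\max_j\#f_j(F)\ge\#F/2$ whenever $\#F\le n/32$.
\end{lem}

\begin{proof}
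Choose the maps independently and uniformly among the $M$-to-one maps. Let $1\le\#F=q\le n/32$, and put $u=8q/n\le1/4$. Reveal the values of $f_j$ on $F$ one at a time. Each repeats an earlier value with conditional probability at most $qM/(nM-q)\le2q/n$. So $\#f_j(F)<q/2$ with probability at most $2^q(2q/n)^{q/2}=u^{q/2}$.

There are at most $(8\mathrm eM/u)^q$ sets of size $q$. The total probability of failure is therefore at most
\[
\sum_{1\le q\le n/32}\big(8\mathrm eM\,u^{k/2+3}\big)^q\le\sum_{q\ge1}(\mathrm e/8)^q<1.\qedhere
\]
\end{proof}

\begin{prop}\label{comp}
Let $(X,\mu)$ have an expanding family, let $k\ge1$, and put $M=2^k$. There exist
\begin{itemize}
\item a finite set $\Omega$, whose size depends only on $k$ and the parameters;
\item probability models $(Y,\nu)$ and $(Z,\zeta)$, where $Y=X\times\Omega$ and $\nu$ projects to $\mu$;
\item at most $Ck^2$ inner partial maps $\sigma:Y\to Z$, each at most $M$-to-one,
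\end{itemize}
such that, for all $A\subset Y$,
\begin{equation}\label{gain}
\max_\sigma\zeta(\sigma A)\ge\frac M{Ck^3}\min(\nu(A),M^{-2}).
\end{equation}
The constant $C$ depends only on the parameters. If $\mu$ is invariant, then so are $\nu$ and $\zeta$, and every $\sigma$ is defined on all of $Y$ and sends $\nu$ to $\zeta$.
\end{prop}

\begin{proof}
Let $n$ be the least integer with $n\ge k$ and $\lambda^n\le1/(128M)$. Thus $n=O(k)$. Put $\Omega=\Theta^n$, and let $\nu$ be the law of $n$ steps of the stationary chain. Let $\pi_0,\pi_1:Y\to X$ give the two ends of the path. By reversibility both send $\nu$ to $\mu$, and in the fibres of either map all conditional weights are at least $(\Lambda\#\Theta)^{-n}$.

\emph{The maps.} A point has \emph{level} $L$ for $\pi_i$ if its conditional weight lies in $[2^{-L},2^{1-L})$. Let $\mathcal L$ be the set of levels $L\ge k$ that occur. It is nonempty and has $O(k)$ elements. A fibre has at most $2^L$ points of level $L$, and we number them injectively by elements of $[2^L]$.

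For $L\in\mathcal L$, let $Z_L=X\times[2^{L-k}]$, and let $\zeta_L$ be the product of $\mu$ and the uniform measure. Lemma \ref{random} gives maps $f_j:[2^L]\to[2^{L-k}]$. For $y$ of level $L$ for $\pi_i$, set
\[
\sigma_{i,L,j}(y)=\big(\pi_i(y),f_j(\text{the number of }y)\big)\in Z_L.
\]
These are $O(k^2)$ inner maps, each at most $M$-to-one. Let $Z$ be the disjoint union of the $Z_L$, and let $\zeta$ be the average of the $\zeta_L$. If $\mu$ is invariant, there is a single level and it has $2^L=\#\Omega$. This gives the last assertion.

\emph{The estimate.} Passing to a subset and enlarging $C$, we may assume that $\nu(A)\le1/(4096M^2)$. Let $H_i$ be the set of $x$ for which $A$ has conditional measure more than $1/(32M)$ in $\pi_i^{-1}(x)$. Call these fibres \emph{heavy} and the others \emph{light}. We have $\mu(H_i)\le32M\nu(A)$, so \eqref{mix} gives
\[
\nu(\pi_0^{-1}H_0\cap\pi_1^{-1}H_1)\le(32M\nu(A))^2+32M\lambda^n\nu(A)\le\nu(A)/2.
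\]
Thus at least half of $A$ lies in a light fibre of $\pi_0$ or of $\pi_1$.

Fix a light fibre. Its points in $A$ all have levels in $\mathcal L$. Let $F\subset[2^L]$ be the set of numbers of those of level $L$. Then $\#F\,2^{-L}\le1/(32M)$, so Lemma \ref{random} applies:
\[
\sum_j\#f_j(F)\,2^{k-L}\ge\frac M4\,\#F\,2^{1-L}.
\]
The quantity $\#F\,2^{1-L}$ is at least the conditional weight of these points. Integrating over the light fibres and summing, we obtain
\[
\sum_{i,L,j}\zeta_L(\sigma_{i,L,j}A)\ge\frac M8\,\nu(A).
\]
There are $O(k^2)$ terms, and $\zeta_L\le O(k)\,\zeta$. This proves \eqref{gain}.
\end{proof}

We turn to type $\II$. For a graph on a model of finite mass, let $e(A,B)$ be the mass of the set of edges from $A$ to $B$. We use two standard facts.
\begin{itemize}
\item If a graph of degree at most $D$ satisfies $e(A,A^c)\ge h\min(|A|,|A^c|)$ for all $A$, then its $2D-1$ involutions form an expanding family with parameters depending only on $D$ and $h$. This is Cheeger's inequality \cite{LS}.
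\item There are absolute constants $D_0$ and $h_0>0$ such that every finite set carries a graph with this property for $D=D_0$ and $h=h_0$ \cite{HLW}.
\end{itemize}

\begin{lem}\label{scales}
If $Q$ is uniformly strongly ergodic, then for every $t>0$ some model of mass in $[t,2t]$ has an expanding family, with parameters independent of $t$.
\end{lem}

\begin{proof}
Take $E$ as in the definition with $|E|\le t$, and put $N=\lceil t/|E|\rceil$. On $E\times[N]$, let the $\theta_i$ act on the first factor and let the involutions of a finite expander act on the second. Poincar\'e inequalities pass to products, with the larger of the two constants.
\end{proof}

\emph{Examples.} i. If a strongly ergodic relation $R$ of type $\II_1$ has nontrivial fundamental group, then $R_{|E}\simeq R$ for arbitrarily small $E$. Theorem \ref{hmv} shows that $X/R$ is uniformly strongly ergodic.

ii. Let $R$ come from a nontrivial Bernoulli shift of $F_2$. Bowen \cite{Bo} proved that $R$ is stably isomorphic to the relation of a Bernoulli shift of $F_n$, for every $n\ge2$. By the compression formula for cost \cite{Ga}, the latter is isomorphic to $R_{|E}$ with $\mu(E)=1/(n-1)$. Two generators of $F_n$ act on $E$ as a Bernoulli shift of $F_2$, whose spectral gap is bounded below independently of $n$. So $X/R$ is uniformly strongly ergodic. The same follows for Bernoulli shifts of any group containing $F_2$, by restriction to that subgroup.

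\section{Concentration}

In this section $Q$ is strongly ergodic and $(X,\mu)$ is a probability model. In type $\II$ we take $\mu$ invariant. Theorem \ref{hmv} provides an expanding family on $X$.

\begin{prop}\label{two}
Suppose that $Q$ is of type $\III$ or is uniformly strongly ergodic. There are networks $W_k$ over $X$ such that, as $k\to\infty$,
\[
\dist_{W_k}(A,B)\le(1+o(1))\log_{d-1}2^{k^2}
\]
for all $A,B\subset X$ of measure at least $2^{-k^2}$.
\end{prop}

\begin{proof}
Let $k$ be large and $M=2^k$. We chain instances $(Y_i,Z_i)$ of Proposition \ref{comp}, with uniform parameters:
\[
X=Z_0\hookrightarrow Y_1\to Z_1\hookrightarrow Y_2\to\cdots\to Z_t\hookrightarrow X_*.
\]
Here $X_*$ has an expanding family with the same parameters. Each arrow $\hookrightarrow$ is an inner injection that reduces probabilities by a factor of at most $C_0$.

In type $\III$, build every instance over $X$, take $X_*=X$, and use Lemma \ref{flex}. In type $\II$, use Lemma \ref{scales} to build $Y_i$ over a model chosen so that $|Z_{i-1}|\le|Y_i|\le2|Z_{i-1}|$. Choose $X_*$ with $|Z_t|\le|X_*|\le2|Z_t|$. Then $C_0=2$ works.

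Put $G=M/(CC_0k^3)$, and take
\[
t=\lceil k^2/\log_2G\rceil=k+O(\log k).
\]
Choosing one map $\sigma$ at each stage gives an inner partial map $\tau:X\to X_*$, at most $M^t$-to-one. There are at most $(Ck^2)^t$ such maps.

By \eqref{gain}, a set of probability $p$ in $Z_{i-1}$ has an image of probability at least $G\min(p,M^{-2})$ in $Z_i$. So if $\mu(A),\mu(B)\ge2^{-k^2}$, there are $\tau_1,\tau_2$ such that $\tau_1A$ and $\tau_2B$ have probability at least $M^{-2}/C_0$ in $X_*$. By \eqref{mix} in $X_*$, for a fixed $n=O(k)$, some word $w$ of length $n$ makes $w\tau_1A\cap\tau_2B$ non-null.

Let $\mathcal F$ be the family of all maps $w\tau$ with $w$ of length $n$. It contains every $\tau$, and $\#\mathcal F\le2^{O(k\log k)}$. For $z\in X_*$ put
\[
H_z=\bigcup_{f\in\mathcal F}f^{-1}(z)\subset X.
\]
Each $H_z$ lies in a class and has at most $\#\mathcal F\cdot M^t=2^{k^2+O(k\log k)}$ points. Each point lies in at most $\#\mathcal F$ of these sets. We have just seen that a non-null set of points of $B$ share some $H_z$ with a point of $A$. Lemmas \ref{hub} and \ref{wire} give the required network.
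\end{proof}

\begin{proof}[Proof of Theorem \ref{B}.i]
Apply Lemma \ref{glue} to these networks. Let $A,B\subset V$ have covolume at least $a$. Within distance $o(\log(1/a))$ of each of them lies a subset of $X$ of measure at least $a/4$. Join these two subsets through $W_k$, where $k=\lceil\sqrt{\log_2(4/a)}\rceil$. We get
\[
\dist(A,B)\le(1+o(1))\log_{d-1}(1/a).
\]
The opposite inequality for $c$ is \eqref{moore}.

In type $\III$, Lemma \ref{flex} transports the graph to any prescribed probability model. This changes measures by a bounded factor only, so the estimate is preserved.
\end{proof}

\begin{prop}\label{one}
Suppose that $Q$ is of type $\II$, and let $\eps>0$. There are a network $W$ over $X$ and constants $C_1$, $a_0>0$ with the following property. For every non-null $A\subset X$ there is
\[
r\le(1+\eps)\log_{d-1}(1/\mu(A))+C_1
\]
such that $\mu(X\cap N_r(A))\ge a_0$.
\end{prop}

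\begin{proof}
Apply Proposition \ref{comp} over $X$, and put $G=M/(Ck^3)$. Apply Lemma \ref{wire} on $Y$ to the fibres of all the maps $\sigma$. In the resulting network each fibre has diameter at most
\[
L=\ell(M)+O(\log k).
\]
By Lemma \ref{hub} we can fix $k$ so large that $G>1$ and $L\le(1+\eps)\log_{d-1}G$.

For $S\subset Y$ we have $\nu(\sigma^{-1}\sigma S)=\zeta(\sigma S)$. So \eqref{gain} gives
\[
\nu(Y\cap N_L(S))\ge G\min(\nu(S),M^{-2}).
\]
To obtain $W$, add a copy of $X$, and connect each $x$ to the points of $\{x\}\times\Omega$ by a binary tree hanging from $x$ by one edge.

Start from $S=A\times\Omega$. After $\lceil\log(1/\mu(A))/\log G\rceil$ applications of the last inequality we reach a subset of $Y$ of measure at least $M^{-2}$. Its projection to $X$ has measure at least $a_0=M^{-2}$. Entering and leaving $Y$ takes a bounded number of steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
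Clearly iii implies ii, and ii implies i by Lemma \ref{count}. Assume i. In type $\III$, the bound on $c$ follows from Theorem \ref{B}.i.

In type $\II$, let $W_1$ be given by Lemma \ref{wire} for the pairs $\{x,\theta_ix\}$. By \eqref{mix}, for every $a_0>0$, subsets of $X$ of measure at least $a_0$ are at bounded distance from each other in $W_1$. For $j\ge2$, let $W_j$ be given by Proposition \ref{one} with $\eps=1/j$. Apply Lemma \ref{glue}. Two non-null sets $A,B\subset X$ can each be expanded in $W_j$ and then joined in $W_1$. So for every $j$
\[
\dist(A,B)\le(1+1/j)\log_{d-1}\frac1{\mu(A)\mu(B)}+O_j(1).
\]
Lemma \ref{glue}.ii extends this to subsets of $V$, with an extra error $o(\log(1/ab))$. This is the bound on $c$.

In either type, if $\alpha(r)>b$ then $c(1/2,b)>r$. Hence $\alpha(r)\le(d-1)^{-r+o(r)}$, and \eqref{moore} gives equality.

Finally, let $Q$ be of type $\II$ and of finite type. Add the edges of a graphing of $X$ of bounded degree to the pairs that define $W_1$. Glue $W_1$ along $X$ to the network of Proposition \ref{one}. The result is a graphing of a model of finite mass, which we equip with its invariant probability. Its retraction to $X$ moves points by a bounded distance and reduces measures by a bounded factor. The same argument now gives the last assertion.
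\end{proof}

\section{Isoperimetric inequalities}\label{iso}

It remains to prove Theorem \ref{B}.ii. Here $Q$ is of type $\II$. We show that a graph which beats the bound $\log_{d-1}(1/ab)$ yields expanders on models of small mass, with uniform constants.

Let $X_1,X_2$ be models of finite masses $w_1,w_2$, with invariant probabilities $\mu_1,\mu_2$. Let $\E\subset X_1\times X_2$ be a Borel set of pairs lying over the same point of $Q$, with bounded degrees on both sides. It is a model through either coordinate, and both coordinates define the same mass. Integrals over $\E$ are taken with respect to this mass.

\begin{lem}\label{weight}
Let $k\ge1$ and $\eta>0$, and put $s=64^{-k}/2$. Suppose that $|\E|\le1$ and $\eta^k\le sw_1$. Suppose also that $\E\cap(A\times B)$ is non-null whenever $\mu_1(A),\mu_2(B)\ge s$. Then there is $p:\E\to[0,\infty)$ such that
\begin{equation}\label{marg}
\sum_yp(x,y)\le1/w_1,\qquad\sum_xp(x,y)\le1/w_2,
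\end{equation}
and $\int_{A\times B}p\ge\eta/8$ whenever $\mu_1(A),\mu_2(B)\ge1/4$.
\end{lem}

\begin{proof}
The nonnegative functions satisfying \eqref{marg} form a weak$^*$ compact convex subset of $L^\infty(\E)$. By the minimax theorem it suffices to treat a random pair $(A,B)$, taking finitely many values with $\mu_1(A),\mu_2(B)\ge1/4$, and to find $p$ with $\mathbb E\int_{A\times B}p\ge\eta/8$.

Let $\E'$ be the set of $(x,y)\in\E$ with $\mathbb P(x\in A,\,y\in B)\ge\eta$. Among the admissible $p$ supported on $\E'$, choose one maximizing $\int p$. If $\int p\ge1/8$, we are done. Assume the contrary.

Let $U_i\subset X_i$ be the set where the corresponding inequality in \eqref{marg} is an equality. Then $\mu_i(U_i)\le\int p<1/8$. By maximality, almost every pair in $\E'$ has an end in $U_1$ or in $U_2$. Hence
\[
q(x,y)=\mathbb P(x\in A\setminus U_1,\ y\in B\setminus U_2)
\]
is less than $\eta$ almost everywhere on $\E$. On the other hand, $\iint q\,d\mu_1\,d\mu_2\ge1/64$.

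Take $k$ independent copies of $(A\setminus U_1,B\setminus U_2)$, and let $A^*$ and $B^*$ be the intersections on each side. By Jensen's inequality,
\begin{align*}
\mathbb E\Big[\mu_1(A^*)\mu_2(B^*)-\frac{|\E\cap(A^*\times B^*)|}{w_1}\Big]
&=\iint q^k\,d\mu_1\,d\mu_2-\frac1{w_1}\int_\E q^k\\
&\ge2s-s=s.
\end{align*}
Fix an outcome for which the bracket is at least $s$. Then $\mu_2(B^*)\ge s$. The points of $A^*$ with no neighbour in $B^*$ also have measure at least $s$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}.ii]
Suppose that the conclusion fails for a graph with covolume $\omega$. Then there are $0<\delta<1$ and pairs $a\le b\le1/2$, with $a$ arbitrarily small, such that
\[
r:=c(a,b)\le(1-\delta)\log_{d-1}(1/ab).
\]
For small $a$, the bound \eqref{moore} forces $b\le a^{\delta/2}$. We show that $Q$ is uniformly strongly ergodic.

\emph{A bipartite graph of small mass.} Fix a non-null set $X$ of vertices, of finite mass, on which $\omega$ is at least a constant multiple of the mass. Rescale the mass so that $|X|=1$. Then $\omega(A)\ge\beta|A|$ for $A\subset X$, where $0<\beta\le1$. Put
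\begin{gather*}
k=\Big\lfloor\frac\delta4\log_{64}\frac1a\Big\rfloor,\qquad s=\frac{64^{-k}}2,\qquad\eta=64^{-8/\delta},\\
w_1=\frac a{\beta s},\qquad w_2=\frac b{\beta s}.
\end{gather*}
Then $w_1\le w_2\le2\beta^{-1}a^{\delta/4}$. For small $a$ we also have $\eta^k\le a\le sw_1$.

Choose $X_1\subset X$ of mass $w_1$. The function $y\mapsto\#\{x\in X_1:\dist(x,y)\le r\}$ has integral at most $3w_1(d-1)^r$ over $X$. Let $X_2\subset X$ be a set of mass $w_2$ on which it is smallest. Let $\E$ be the set of pairs in $X_1\times X_2$ at distance at most $r$. Then
\[
|\E|\le3w_1w_2(d-1)^r\le12\beta^{-2}a^{\delta/2}.
\]
If $\mu_1(A),\mu_2(B)\ge s$, then $\omega(A)\ge a$ and $\omega(B)\ge b$, so $\dist(A,B)\le r$. Thus Lemma \ref{weight} applies for small $a$ and gives a function $p$.

\emph{Reduction of the degree.} Put $u=\max(w_2,16|\E|/\eta)$, which tends to $0$ with $a$. Let $N_i=\lceil u/w_i\rceil$ and
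\[
V=(X_1\times[N_1])\sqcup(X_2\times[N_2]).
\]
Then $|V|\le4u$. On each \emph{cloud} $\{x\}\times[N_i]$ put a finite expander with constants $D_0,h_0$. For each $(x,y)\in\E$, join the clouds of $x$ and $y$ by $\lfloor up(x,y)\rfloor$ edges. By \eqref{marg} these connecting edges can be chosen to form a matching, so the degree is at most $D_0+1$. If $\mu_1(A),\mu_2(B)\ge1/4$, the connecting edges between the clouds of $A$ and those of $B$ have mass at least
\begin{equation}\label{cross}
u\eta/8-|\E|\ge u\eta/16\ge\eta|V|/64.
\end{equation}

\emph{Balanced cuts.} Choose $h>0$, depending only on $\delta$, with $h\le h_0/12$ and $h(1+1/h_0)<\eta/64$. We claim that
\begin{equation}\label{bal}
e(S,V\setminus S)>h|V|\qquad\text{whenever }|V|/3\le|S|\le2|V|/3.
\end{equation}
Suppose that $S$ violates this. Let $S'$ be the union of the clouds of which $S$ contains at least half. Expansion in the clouds gives $|S\triangle S'|\le h|V|/h_0$, so $1/4\le|S'|/|V|\le3/4$.

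This ratio is a convex combination of the proportions $s_1,s_2$ of $S'$ on the two sides of $V$. Hence $\max(s_1,s_2)\ge1/4$ and $\min(s_1,s_2)\le3/4$. So \eqref{cross} applies to the part of $S'$ on one side and the part of $V\setminus S'$ on the other. The connecting edges form a matching, so
\[
e(S,V\setminus S)\ge\eta|V|/64-|S\triangle S'|>h|V|.
\]
This contradiction proves \eqref{bal}.

\emph{An expander.} Consider the sets $A\subset V$ with $|A|\le2|V|/3$ and $e(A,V\setminus A)\le h|A|$. This family is closed in the measure algebra, so it has a maximal element $A$. By \eqref{bal}, $|A|<|V|/3$. Put $E=V\setminus A$.

Let $B\subset E$ with $0<|B|\le|E|/2$. Then $|A\cup B|\le2|V|/3$, so maximality gives
\[
h|A|+h|B|<e(A\cup B,E\setminus B)\le h|A|+e(B,E\setminus B).
\]
Thus the graph induced on $E$ satisfies $e(B,E\setminus B)>h|B|$, and it has degree at most $D_0+1$. By Cheeger's inequality, $E$ has an expanding family with parameters depending only on $\delta$. Since $|E|\le4u\to0$, and $E$ embeds in $X$ by an inner map, $Q$ is uniformly strongly ergodic.
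\end{proof}

\emph{Remark.} The proof shows that no intermediate behaviour is possible. Suppose that one graph, in one degree, improves on $\log_{d-1}(1/ab)$ by a fixed factor along one sequence of pairs with $ab\to0$. Then the counting bound \eqref{moore} is asymptotically attained in every degree.

\end{document}
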